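\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\setlist[enumerate]{label={\rm (\roman*)}}

\begin{document}

\title[The trichotomy for sets of ideal limit points]{A short proof of the trichotomy for sets of ideal limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an uncountable Polish space and let $\mathscr{L}(\mathcal{I})$ consist of the empty set and the sets of $\mathcal{I}$-limit points of sequences in $X$. Filip\'ow, Kwela, and Leonetti proved that $\mathscr{L}(\mathcal{I})$ is one of the classes $\Pi^0_1$, $\Sigma^0_2$, $\Sigma^1_1$ whenever $\mathcal{I}$ is a coanalytic $P^-$-ideal, and so whenever $\mathcal{I}$ is $\Pi^0_4$. We give a short proof, based on two elementary lemmas: one intersects a set of $\mathcal{I}$-limit points with a compact set, and the other takes its continuous image. The same lemmas yield, in one argument, their combinatorial characterizations of the ideals for which $\mathscr{L}(\mathcal{I})$ includes $\Pi^0_1$, $\Sigma^0_2$, or $\Pi^0_3$.
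\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Filip\'ow, Kwela, and Leonetti \cite{FKL} about the subsets of a Polish space which occur as sets of ideal limit points. We first fix the terminology and describe the earlier work.

\subsection{Ideals}

By an \emph{ideal} we mean a family $\I\subseteq\mathcal{P}(\omega)$ which is stable under subsets and finite unions, contains the finite sets, and omits $\omega$. Sets outside $\I$ are \emph{positive}. Topological notions refer to the identification of $\mathcal{P}(\omega)$ with $2^\omega$.

An ideal $\I$ has the \emph{hereditary Baire property} if $\I\cap\mathcal{P}(A)$ has the Baire property in $\mathcal{P}(A)$ for each positive $A$. Coanalytic ideals have this property, since coanalytic sets have the Baire property. We call $\I$ a \emph{$P^-$-ideal} if, whenever $A_0\supseteq A_1\supseteq\cdots$ are positive and all $A_m\setminus A_{m+1}$ lie in $\I$, some positive set $A$ has $A\setminus A_m$ finite for all $m$.

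\subsection{\texorpdfstring{$\I$}{I}-limit points}

For a sequence $x=(x_n:n\in\omega)$ in a metric space $X$ and $S\subseteq\omega$, put $x\rest S=(x_n:n\in S)$.

\begin{definition}
The set of \emph{$\I$-limit points} of $x$ is
$$
\Lambda_x(\I)=\{\eta\in X: x\rest S\text{ converges to }\eta\text{ for some positive }S\}.
$$
We write $\LL_X(\I)=\{\Lambda_x(\I):x\in X^\omega\}\cup\{\emptyset\}$, and drop $X$ when it is clear.
\end{definition}

\subsection{Notations}

Pointclasses are denoted as in \cite{Kechris}, and $d$ is a compatible metric on the space at hand. For $s\in2^{<\omega}$, the set $[s]\subseteq 2^\omega$ consists of the extensions of $s$. The set of eventually zero sequences is $\Q(2^\omega)$. A \emph{Cantor set} is a homeomorphic copy of $2^\omega$.

\subsection{Literature results}

The theorem we reprove is the following.

\begin{theorem}[{\cite[Theorem 10.7]{FKL}}]\label{thm:main}
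Let $X$ be an uncountable Polish space and let $\I$ be a coanalytic $P^-$-ideal, for instance a $\Pi^0_4$ ideal. Then $\LL(\I)$ equals exactly one of the classes $\Pi^0_1$, $\Sigma^0_2$, $\Sigma^1_1$.
\end{theorem}

The third case occurs for a coanalytic $P^-$-ideal \cite[Theorem 10.8]{FKL}. Kwela \cite{KwelaFarah} has recently combined the machinery of \cite{FKL} with an infinite game to exclude it for $\Pi^0_4$ ideals. That result is neither used nor reproved here.

Besides textbook facts, we need three earlier results, all of which the original proof uses too. The last one serves only for the words ``for instance'' in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:tools}
The following hold:
\begin{enumerate}
\item\label{it:tal} If $A$ is positive and $\I\cap\mathcal{P}(A)$ has the Baire property in $\mathcal{P}(A)$, then $A$ has a partition into finite sets $J_0,J_1,\ldots$ such that every union of infinitely many of them is positive.
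\item\label{it:hur} If an analytic subset $P$ of a Polish space $X$ is not $F_\sigma$, then there is a Cantor set $C\subseteq X$ such that $C\setminus P$ is countable and dense in $C$, and $C\cap P$ is homeomorphic to $\omega^\omega$.
\item\label{it:kw} Every $\Pi^0_4$ ideal is a $P^-$-ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Item \ref{it:tal} is the Jalali-Naini--Talagrand theorem \cite[Th\'eor\`eme 21]{Talagrand}, item \ref{it:hur} is Hurewicz's theorem \cite[Theorem 21.18]{Kechris}, and item \ref{it:kw} is \cite[Proposition 4.9]{KwelaUnboring}, where $P^-$-ideals are called hereditary weak $P$-ideals.
\end{proof}

The proof in \cite[Sections 4 and 6--10]{FKL} encodes a sequence by a tree of positive sets, called an $\I$-scheme. It develops the combinatorics of these trees and builds new sequences by recursion along them, separately for closed, $F_{\sigma\delta}$, and analytic sets. We keep the division into cases and the idea of applying Hurewicz's theorem. The schemes and the recursive constructions are replaced by two operations on the given sequence: we move its terms into a Cantor set, and then compose with a continuous map.

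\subsection{Plan of the paper}

Section \ref{sec:prelim} treats the two operations. Section \ref{sec:low} deals with closed and $F_\sigma$-sets, and Section \ref{sec:analytic} with analytic sets, which completes the proof of Theorem \ref{thm:main}.

The remainder is not needed for that proof. Section \ref{sec:schemes} derives from the same two lemmas the characterizations by $\I$-schemes of the inclusions of $\Pi^0_1$, $\Sigma^0_2$, and $\Pi^0_3$ in $\LL(\I)$. Section \ref{sec:appl} records their consequences.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $\I$ is an arbitrary ideal and $X$ is a metric space.

\subsection{Intersections with compact sets}

We replace each term of a sequence by an almost nearest point of the target set, a device familiar from Dugundji's extension theorem \cite{Dugundji}. Taking the \emph{first} such point in a fixed list prevents new $\I$-limit points from appearing.

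\begin{lemma}\label{lem:restrict}
Let $x\in X^\omega$, let $C\subseteq X$ be compact, and suppose that $R=C\cap\Lambda_x(\I)$ is nonempty. Then $\Lambda_z(\I)=R$ for some sequence $z$ with values in $R$.
\end{lemma}

\begin{proof}
We may assume that $C$ is the closure of $R$. Fix a dense sequence $(r_k)$ in $R$, put $\delta_n=d(x_n,C)$, and let $z_n$ be the first $r_k$ such that
$$
d(x_n,r_k)<2\delta_n+2^{-n}.
$$
If $x\rest S$ converges to $p\in R$, then $\delta_n\to0$ along $S$, so $z\rest S$ converges to $p$ as well. Hence $R\subseteq\Lambda_z(\I)$.

Conversely, let $S$ be positive and let $z\rest S$ converge to $p$, so that $p\in C$. If $z$ takes some value infinitely often on $S$, then $p\in R$. Suppose it does not. Given $\varepsilon>0$, choose $m$ such that the open $\varepsilon$-balls around $r_0,\ldots,r_m$ cover $C$. Whenever $\delta_n\ge\varepsilon$, one of these points is within $\delta_n+\varepsilon\le2\delta_n$ of $x_n$, and so $z_n\in\{r_0,\ldots,r_m\}$. This can happen for only finitely many $n\in S$. Thus $\delta_n\to0$ along $S$. It follows that $x\rest S$ converges to $p$, and $p\in C\cap\Lambda_x(\I)=R$.
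\end{proof}

\subsection{Continuous images}

Let $R\subseteq2^\omega$ and let $g:R\to X$ be continuous. For $\eta\in X$, put
$$
K_\eta=\{p\in2^\omega:(p,\eta)\text{ is in the closure of the graph of }g\}.
$$
By continuity,
\begin{equation}\label{eq:K}
K_\eta\cap R=\emptyset\quad\text{whenever }\eta\notin g[R].
\end{equation}

\begin{lemma}\label{lem:image}
Let $z$ be a sequence in $2^\omega$ with values in $R=\Lambda_z(\I)$, and let $g:R\to X$ be continuous. Assume one of the following:
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{it:ctbl} $\I$ is a $P^-$-ideal and $2^\omega\setminus R$ is countable;
\item\label{it:fin} $K_\eta$ is finite for every $\eta\notin g[R]$.
\end{enumerate}
Then $\Lambda_{g\circ z}(\I)=g[R]$.
\end{lemma}

\begin{proof}
Continuity gives $g[R]\subseteq\Lambda_{g\circ z}(\I)$. Suppose that $S$ is positive and $(g\circ z)\rest S$ converges to some $\eta\notin g[R]$. Every subsequential limit of $z\rest S$ lies in $K_\eta$, hence outside $R$ by \eqref{eq:K}. So we reach a contradiction once we find a positive subset of $S$ along which $z$ converges.

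Put $S_s=\{n\in S:z_n\in[s]\}$. The nodes $s\in 2^{<\omega}$ with $S_s$ positive form a nonempty tree without terminal nodes. Each of its branches is a subsequential limit of $z\rest S$, and so belongs to $K_\eta$.

\ref{it:ctbl} The branches form a nonempty countable compact set, so one of them, say $p$, is isolated. Fix $k$ such that $p$ is the only branch through $p\rest k$. Then
\begin{equation}\label{eq:isolated}
S_{p\rest m}\notin\I\quad\text{and}\quad S_{p\rest m}\setminus S_{p\rest(m+1)}\in\I\qquad\text{for all }m\ge k,
\end{equation}
because a positive difference would give a second branch through $p\rest k$. Since $\I$ is a $P^-$-ideal, some positive $A$ is almost contained in every $S_{p\rest m}$. Then $A\cap S$ is positive and $z$ converges to $p$ along it.

\ref{it:fin} Take any branch $p$, and take $k$ with $[p\rest k]\cap K_\eta=\{p\}$. Along the positive set $S_{p\rest k}$, the only subsequential limit of $z$ is $p$. By compactness, $z$ converges along this set.
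\end{proof}

Only case \ref{it:ctbl} is needed for Theorem \ref{thm:main}. Its last step is the observation of \cite[Proposition 3.7]{FKL} that the $P^-$ property makes an isolated $\I$-cluster point an $\I$-limit point. For related work on ideal convergence in countable compact spaces, see \cite{FKK,KwelaUnboring}.

\section{Case: Closed sets and \texorpdfstring{$F_\sigma$}{Fsigma}-sets}\label{sec:low}

The next statement predates \cite{FKL}: it is due to He, Zhang, and Zhang \cite{HZZ1,HZZ2}; see also \cite{BGL}. We prove it to keep the argument self-contained.

\begin{theorem}\label{thm:low}
Let $X$ be a Polish space and let $\I$ have the hereditary Baire property. Then the following hold:
\begin{enumerate}
\item\label{it:closed} $\Pi^0_1\subseteq\LL(\I)$;
\item\label{it:fsigma} if some member of $\LL(\I)$ is not closed, then $\Sigma^0_2\subseteq\LL(\I)$.
\end{enumerate}
\end{theorem}

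\begin{proof}
\ref{it:closed} Let $A$ be positive and let $F\subseteq X$ be nonempty and closed. Split $A$ into finite sets $J_k$ by Theorem \ref{thm:tools}\ref{it:tal}. Let $(r_k)$ list each point of a countable dense subset of $F$ infinitely often, and put $y_n=r_k$ for $n\in J_k$. Each $\eta\in F$ is the limit of a subsequence of $(r_k)$, hence the limit of $y$ along a union of infinitely many $J_k$. So $y:A\to F$ converges to each point of $F$ along some positive subset of $A$. For $A=\omega$ this gives $\Lambda_y(\I)=F$.

\ref{it:fsigma} Let $p_0,p_1,\ldots\in\Lambda_x(\I)$ be distinct points converging to $p\notin\Lambda_x(\I)$. Lemma \ref{lem:restrict}, with $C=\{p,p_0,p_1,\ldots\}$, gives a sequence $z$ with values in $R=\{p_0,p_1,\ldots\}$ such that $\Lambda_z(\I)=R$. The sets $A_k=\{n:z_n=p_k\}$ partition $\omega$, and they are positive because $p_k$ is isolated in $R$. Every positive set $S$ meets some $A_k$ in an infinite set, since otherwise $z\rest S$ would converge to $p$.

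Now let $F=\bigcup_kF_k$ with each $F_k$ nonempty and closed. Define $y$ on $A_k$ as in \ref{it:closed}, with values in $F_k$. Then $F\subseteq\Lambda_y(\I)$. Conversely, if $S$ is positive and $y\rest S$ converges to $\eta$, then $\eta\in F_k$ for any $k$ with $S\cap A_k$ infinite.
\end{proof}

\section{Case: Analytic sets}\label{sec:analytic}

The remaining case is now a direct application of the two lemmas.

\begin{theorem}\label{thm:analytic}
Let $X$ be a Polish space and let $\I$ be a $P^-$-ideal. If $\LL(\I)$ contains an analytic set which is not $F_\sigma$, then $\Sigma^1_1\subseteq\LL(\I)$.
\end{theorem}

\begin{proof}
Let $P$ be such a set, take $C$ from Theorem \ref{thm:tools}\ref{it:hur}, and put $R=C\cap P$. By Lemma \ref{lem:restrict}, $R=\Lambda_z(\I)$ for a sequence $z$ with values in $R$. Since $R$ is homeomorphic to $\omega^\omega$, every nonempty analytic subset of $X$ has the form $g[R]$ with $g:R\to X$ continuous. Since $C\setminus R$ is countable, Lemma \ref{lem:image}\ref{it:ctbl}, with $C$ identified with $2^\omega$, gives $g[R]=\Lambda_{g\circ z}(\I)$.
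\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set of pairs $(\eta,S)$ such that $x\rest S$ converges to $\eta$ is Borel, and the family of positive sets is analytic. Projecting, we see that each $\Lambda_x(\I)$ is analytic, as noted in \cite{BGL}.

By Theorem \ref{thm:low}, either $\LL(\I)=\Pi^0_1$ or $\Sigma^0_2\subseteq\LL(\I)$. If the latter inclusion is strict, then $\LL(\I)=\Sigma^1_1$ by Theorem \ref{thm:analytic}. The three classes are distinct because $X$ is uncountable \cite[Theorem 22.4]{Kechris}. Finally, a $\Pi^0_4$ ideal is coanalytic, and it is a $P^-$-ideal by Theorem \ref{thm:tools}\ref{it:kw}.
\end{proof}

\section{Ideal schemes}\label{sec:schemes}

We turn to arbitrary ideals. The following notions come from \cite[Section 4]{FKL}.

\begin{definition}
An \emph{$\I$-scheme} is a family $\cA=\{A_s:s\in2^{<\omega}\}$ of positive sets in which $A_{s^\frown0}$ and $A_{s^\frown1}$ are always disjoint subsets of $A_s$. Let $B_\I(\cA)$ be the set of $p\in2^\omega$ for which no positive set is almost contained in all the sets $A_{p\rest m}$. Put
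$$
(\Theta_1,H_1)=(\Pi^0_1,\emptyset),\quad(\Theta_2,H_2)=(\Sigma^0_2,\{0^\infty\}),\quad(\Theta_3,H_3)=(\Pi^0_3,\Q(2^\omega)),
$$
and $R_i=2^\omega\setminus H_i$. We write $\I\in P(\Theta_i)$ if $B_\I(\cA)=H_i$ for some $\I$-scheme $\cA$.
\end{definition}

The next theorem covers the characterizations for arbitrary ideals in \cite[Theorems 6.3, 7.1, and 8.1]{FKL}. Three-part conditions refer to $i=1,2,3$, in this order.

\begin{theorem}\label{thm:char}
Let $X$ be an uncountable Polish space, let $\I$ be an ideal, and let $i\in\{1,2,3\}$. Then the following are equivalent:
\begin{enumerate}
\item\label{c:scheme} $\I\in P(\Theta_i)$;
\item\label{c:test} $R_i\in\LL_{2^\omega}(\I)$;
\item\label{c:all} $\Theta_i\subseteq\LL_X(\I)$;
\item\label{c:lower} $\LL_X(\I)$ contains all clopen sets / all open sets / all $G_\delta$-sets;
\item\label{c:one} $\LL_X(\I)$ contains an analytic set which is not countable / not the union of a closed set and a countable set / not $F_\sigma$;
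\item\label{c:cantor} there are $P\in\LL_X(\I)$ and a Cantor set $C\subseteq X$ such that $C\setminus P$ is empty / a singleton / countable and dense in $C$.
\end{enumerate}
\end{theorem}

For $i=3$ we use a classical representation of $F_{\sigma\delta}$-sets, whose relevance here was seen in \cite[Lemma 8.2]{FKL}.

\begin{lemma}\label{lem:limsup}
If $P$ is an $F_{\sigma\delta}$-subset of a compact metric space, then there are closed sets $C_k$, with diameters tending to $0$, such that $P$ is the set of points lying in $C_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
An $F_\sigma$-set is a countable disjoint union of differences $F\setminus F'$ of closed sets. If $F'\ne\emptyset$, such a difference is the union of the closed sets $\{\eta\in F:2^l\le d(\eta,F')\le2^{l+1}\}$, $l\in\mathbb{Z}$. So every $F_\sigma$-set is the union of a sequence of closed sets which covers each point at most twice.

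Apply this to each term of a decreasing sequence of $F_\sigma$-sets with intersection $P$, and merge the results into one sequence $(D_j)$. The points covered infinitely often are exactly those of $P$. Now write each $D_j$ as a finite union of closed sets of diameter at most $2^{-j}$, and list all the pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
\ref{c:scheme} $\implies$ \ref{c:test}. Let $B_\I(\cA)=H_i$. Let $t_n$ be the longest $s$ with $|s|\le n$ and $n\in A_s$, or the empty sequence if there is none. Put $z_n={t_n}^\frown1^\infty$. For every $s$, all but finitely many $n\in A_s$ satisfy $z_n\in[s]$. This gives $R_i\subseteq\Lambda_z(\I)$. In the other direction,
\begin{equation}\label{eq:zero}
\text{if $s$ ends with $0$ and $z_n\in[s]$, then $n\in A_s$.}
\end{equation}
Each $p\in H_i$ has infinitely many zeros, so a set along which $z$ converges to $p$ is almost contained in every $A_{p\rest m}$, and cannot be positive. Hence $\Lambda_z(\I)=R_i$.

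\ref{c:test} $\implies$ \ref{c:scheme}. If $\Lambda_z(\I)=R_i$, put $A_s=\{n:z_n\in[s]\}$. These sets are positive because $R_i$ is dense, and $B_\I(\cA)=2^\omega\setminus\Lambda_z(\I)=H_i$.

\ref{c:test} $\implies$ \ref{c:all}. Embed $X$ densely in a compact metric space $Y$. Every set in $\Theta_i(X)$ is the trace on $X$ of a set in $\Theta_i(Y)$. Given $y\in Y^\omega$, choose $y'\in X^\omega$ with $d(y_n,y'_n)\to0$; the set of $\I$-limit points of $y'$ in $X$ is then $X\cap\Lambda_y(\I)$. So it suffices to show that each nonempty $P\in\Theta_i(Y)$ belongs to $\LL_Y(\I)$.

By Lemmas \ref{lem:restrict} and \ref{lem:image}\ref{it:fin}, it is enough to find a compact $C\subseteq2^\omega$ and a continuous map $g$ from $C\cap R_i$ onto $P$ such that $K_\eta$ is finite for all $\eta\in Y\setminus P$.

For $i=1,2$ take $C=2^\omega$. Then finiteness is automatic by \eqref{eq:K}. Every nonempty compact metric space is a continuous image of $2^\omega$, which settles $i=1$. For $i=2$, write $P=\bigcup_kF_k$ with $F_k$ nonempty and compact, and let $g$ map $[(0^k)^\frown1]$ continuously onto $F_k$.

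For $i=3$, take the sets $C_k$ from Lemma \ref{lem:limsup}. View points of $2^\omega$ as subsets of $\omega$, so that $R_3$ consists of the infinite ones, and put
$$
C=\Big\{p\subseteq\omega:\bigcap\nolimits_{k\in p}C_k\ne\emptyset\Big\},
$$
the empty intersection being $Y$. This set is closed, by compactness of $Y$. For infinite $p\in C$, let $g(p)$ be the unique point of $\bigcap_{k\in p}C_k$. The range of $g$ is $P$. The map $g$ is continuous, because $g(p)\in C_k$ for $k\in p$ and the diameters tend to $0$. As the $C_k$ are closed, each $p\in K_\eta$ is a subset of $\{k:\eta\in C_k\}$. For $\eta\notin P$ the latter set is finite, and hence so is $K_\eta$.

\ref{c:all} $\implies$ \ref{c:lower}. This is immediate.

\ref{c:lower} $\implies$ \ref{c:one}. Identify $2^\omega$ with a Cantor set in $X$. Then $X\setminus H_i$ is clopen / open / $G_\delta$, and it is as required. This is clear for $i=1$. For $i=2$, a closed set containing all but countably many points of $2^\omega$ contains $0^\infty$. For $i=3$, the set $R_3$ is not $F_\sigma$, by the Baire category theorem.

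\ref{c:one} $\implies$ \ref{c:cantor}. Let $P$ be the given set. Every uncountable analytic set contains a Cantor set, which settles $i=1$. The case $i=3$ is Theorem \ref{thm:tools}\ref{it:hur}. For $i=2$ we argue as in \cite{FKL}. The condensation points of $P$ form a closed set containing all but countably many points of $P$, so one of them, say $\eta$, lies outside $P$. Choose recursively pairwise disjoint Cantor sets $E_k\subseteq P$ with $E_k$ inside the $2^{-k}$-ball around $\eta$. Then $C=\{\eta\}\cup\bigcup_kE_k$ works.

\ref{c:cantor} $\implies$ \ref{c:test}. The Cantor space is homogeneous and countable dense homogeneous \cite[Exercise 4.3.H(e)]{Engelking}. So we can identify $C$ with $2^\omega$ in such a way that $C\setminus P=H_i$. Now apply Lemma \ref{lem:restrict}.
\end{proof}

\section{Applications}\label{sec:appl}

We finish by recovering some further results of \cite[Sections 9 and 10]{FKL}.

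\begin{corollary}
Let $X$ be an uncountable Polish space and let $\I$ be an ideal. Then the following hold:
\begin{enumerate}
\item\label{a:1} $\LL(\I)$ is neither $\Pi^0_2$ nor $\Sigma^0_3$;
\item\label{a:2} if $\I$ has the hereditary Baire property, then $\LL(\I)=\Pi^0_1$ if and only if $\I\in P(\Pi^0_1)\setminus P(\Sigma^0_2)$;
\item\label{a:3} if $\I$ is coanalytic, then $\LL(\I)=\Sigma^0_2$ if and only if $\I\in P(\Sigma^0_2)\setminus P(\Pi^0_3)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item \ref{a:1} follows from the implication \ref{c:lower} $\implies$ \ref{c:all} of Theorem \ref{thm:char}, since $\Sigma^0_2\not\subseteq\Pi^0_2$ and $\Pi^0_3\not\subseteq\Sigma^0_3$. Item \ref{a:2} combines Theorems \ref{thm:low} and \ref{thm:char}. In item \ref{a:3} all members of $\LL(\I)$ are analytic, so Theorem \ref{thm:char} shows that $\LL(\I)\subseteq\Sigma^0_2$ exactly when $\I\notin P(\Pi^0_3)$, and that $\Sigma^0_2\subseteq\LL(\I)$ exactly when $\I\in P(\Sigma^0_2)$.
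\end{proof}

\begin{remark}
Suppose that an $\I$-scheme $\cA$ satisfies $B_\I(\cA)=\Q(2^\omega)$, and that for each $p\in\Q(2^\omega)$ there is no positive $A$ with $A\setminus A_{p\rest m}\in\I$ for all $m$. This is the property $P^?(\Sigma^1_1)$, which implies $\Sigma^1_1\subseteq\LL(\I)$ by \cite[Theorem 9.1]{FKL}.

Our argument gives this too. The sequence $z$ in the proof of \ref{c:scheme} $\implies$ \ref{c:test} has values in $R_3=\Lambda_z(\I)$, a copy of $\omega^\omega$. Follow the proof of Lemma \ref{lem:image}\ref{it:ctbl} as far as \eqref{eq:isolated}; up to that point the $P^-$ property is not used. The isolated branch $p$ lies in $\Q(2^\omega)$, so \eqref{eq:zero} and \eqref{eq:isolated} give $S_{p\rest k}\setminus A_{p\rest m}\in\I$ for all $m$. This is already a contradiction. Hence every continuous image of $R_3$ in $X$ belongs to $\LL(\I)$.

We do not know whether, conversely, $\Sigma^1_1\subseteq\LL(\I)$ implies $\I\in P^?(\Sigma^1_1)$; this is \cite[Question 9.2]{FKL}.
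\end{remark}

\end{document}
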